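\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[Eigenvalue and diameter estimates in K\"ahler geometry]{Eigenvalue and diameter estimates in K\"ahler geometry:\\ {\small Weyl growth at the critical entropy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\footnotesize We prove that the Laplace eigenvalues of K\"ahler metrics in complex dimension $n\ge2$ grow uniformly at the Weyl rate $k^{1/n}$, assuming a bound for the class and for the Nash-Yau entropy with the critical exponent $p=n$. We also find the optimal tail condition on the volume density for a diameter bound. Under this condition all Gromov-Hausdorff limits have finite $2n$-dimensional Hausdorff measure. No curvature bound is used, and the metrics may be singular or collapsing.}
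\end{abstract}

\maketitle

\section{Introduction}

Uniform bounds for the diameter and the spectrum of a Riemannian manifold traditionally rest on a lower bound for the Ricci curvature. Guo, Phong, Song and Sturm \cite{GPSS1,GPSS2,GPSS3} discovered that for K\"ahler metrics an integral bound for the volume form can take its place. Their tool is comparison with an auxiliary complex Monge-Amp\`ere equation \cite{GPT,GPS}, which is solvable by Yau's theorem \cite{Y}. In this paper we determine the growth of eigenvalues and of covering numbers that such a bound forces, and how far the bound can be weakened.

We first fix the notation and recall what is known. Let $(X,\theta)$ be a compact connected K\"ahler manifold of dimension $n\ge 2$, with $\int_X\theta^n=1$. For a K\"ahler metric $\omega$ put
$$V_\omega=[\omega]^n,\quad I_\omega=[\omega]\cdot[\theta]^{n-1},\quad \mu=\frac{\omega^n}{V_\omega}=f\theta^n,\quad F=\max(\log f,0).$$
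The $p$-th Nash-Yau entropy is $\cN_p(\omega)=\int_X|\log f|^p d\mu$. It differs from $\int_X F^pd\mu$ by a bounded amount. We write $\|\cdot\|_r$ for the norm of $L^r(\mu)$, and
$$\Delta u=\tr_\omega\ddbar u,\qquad \cE(u)=\int|\nabla u|^2d\mu,\qquad |\nabla u|^2=g^{i\bar j}u_iu_{\bar j}.$$
The heat kernel $H(x,y,t)$ is taken with respect to $\mu$, and $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues of $-\Delta$.

Suppose that $I_\omega\le A$ and $\cN_p(\omega)\le K$ with $p>n$. Theorem 1.1 of \cite{GPSS3} gives a diameter bound and, for some $q>1$, a Sobolev inequality $W^{1,2}\subset L^{2q}$, a heat kernel bound and the estimate $\lambda_k\ge ck^{(q-1)/q}$. It also covers singular metrics on normal K\"ahler spaces. Related results are in \cite{GT,Vu,NV}. For smooth metrics, W.~Zhang and Y.~Zhang \cite{ZZ1} recently reached the optimal Sobolev exponent, given by
\begin{equation}\label{q}
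\frac1q=1-\frac1n+\frac1p .
\end{equation}
They deduce
\begin{equation}\label{old}
\lambda_k\ge c\,k^{\frac1n-\frac1p},\qquad \mu(B(x,r))\ge c\,r^{\frac{2np}{p-n}}\quad(r\le1).
\end{equation}
The second exponent is optimal by an example of Guo and Song \cite{GS}. It bounds the dimension of Gromov-Hausdorff limits by $2np/(p-n)$. Both estimates in \eqref{old} degenerate as $p\to n$. Closer to this endpoint, the diameter has been bounded in terms of
\begin{equation}\label{orlicz}
\int_X F^n\log^s(e+F)\,d\mu
\end{equation}
for $s>2n$, by Guedj, Guenancia and Zeriahi \cite{GGZ} when the class stays in a compact part of the K\"ahler cone, and by L.~Zhang and Z.~Zhang \cite{ZZ2} in general. The latter also allow $s=2n$ with further iterated logarithms.

We shall remove the loss $1/p$ from the eigenvalue estimate, even when $p=n$, and replace the dimension $2np/(p-n)$ by $2n$. We work with the following class of metrics.

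\begin{definition}
A closed positive $(1,1)$-current $\omega$ on $X$ is admissible if it has bounded local potentials and is a smooth K\"ahler metric on the complement $X^\circ$ of a proper analytic subset, possibly empty.
\end{definition}

The notation above makes sense for such currents. We denote by $(\overline X,d)$ the metric completion of $(X^\circ,\omega)$, and $\Delta$ is the self-adjoint operator defined by $\cE$ on $W^{1,2}=W^{1,2}(X^\circ,\omega)$. The currents in the class $\mathcal{AK}$ of \cite{GPSS3}, which live on a normal K\"ahler space, are smooth K\"ahler metrics off an analytic set \cite[Sections 3 and 7]{GPSS2}. Their pull-backs to a resolution are therefore admissible, and all our results apply to them.

Everything follows from one estimate for the kernel $\Gamma_t(x,y)$ of $(1-t\Delta)^{-2}$ with respect to $\mu$. It has the Euclidean scaling in $t$, with a constant that depends on the base point and is essentially no larger than $F$.

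\begin{proposition}\label{mainprop}
Let $\omega$ be admissible, with $I_\omega\le A$ and $F\in L^1(\mu)$. There are a measurable function $W:X^\circ\to[1,\infty]$ and a constant $C=C(X,\theta,A)$ such that
\begin{equation}\label{key}
\|\Gamma_t(x,\cdot)\|_{\frac n{n-1}}\le 1+\frac{W(x)}t\qquad (x\in X^\circ,\ t>0)
\end{equation}
and
\begin{equation}\label{tail}
\mu\{W>Ca\}\le \frac Ca\int_{\{F>a\}}F\,d\mu+Ce^{-a}\qquad(a\ge1).
\end{equation}
\end{proposition}

The quantity which governs the diameter turns out to be
$$\cD(\omega)=\int_0^\infty\mu\{F>a\}^{\frac1{2n}}\,\frac{da}{\sqrt a}.$$
It is comparable to $1+\sum_{l\ge1}2^{l/2}\mu\{F>2^l\}^{1/2n}$ up to an additive constant. By H\"older's inequality it is controlled by \eqref{orlicz} for any $s>2n-1$, and hence by $\cN_p(\omega)$ for any $p>n$.

\begin{theorem}\label{mainthm}
Let $\omega$ be an admissible current on $(X,\theta)$.
\begin{enumerate}
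\item Suppose that $\cN_n(\omega)<\infty$, and put $\Lambda=I_\omega(1+\cN_n(\omega)^{1/n})$. Then $\Delta$ has discrete spectrum, and there is $C=C(X,\theta)$ such that for all $k\ge1$ and $t>0$
$$\lambda_k\ge\frac{k^{1/n}}{C\Lambda},\qquad \int_{X^\circ}H(x,x,t)\,d\mu\le1+C\Big(\frac\Lambda t\Big)^n .$$
Moreover Weyl's law holds:
$$\lim_{\lambda\to\infty}\lambda^{-n}\,\#\{k:\lambda_k\le\lambda\}=\frac{V_\omega}{(2\pi)^n(n!)^2}.$$

\item Suppose that $I_\omega\le A$ and $\cD(\omega)\le K$. There is $C=C(X,\theta,A,K)$ such that $\diam(\overline X,d)\le C$, and $\overline X$ is covered by at most $Cr^{-2n}$ balls of radius $r$ for every $r\in(0,1]$. These spaces are therefore compact and form a Gromov-Hausdorff precompact family. Every limit has upper Minkowski dimension at most $2n$ and $2n$-dimensional Hausdorff measure at most $C$.

\item Suppose that $I_\omega\le A$ and $\mu\{F>a\}\le Ka^{-p}$ for some $p>n$ and all $a>0$. Let $q$ be given by \eqref{q}. There is $C=C(X,\theta,A,p,K)$ such that
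$$\Big\|u-\int u\,d\mu\Big\|_{2q}^2\le C\,\cE(u),\qquad H(x,x,t)\le1+Ct^{-\frac{np}{p-n}}$$
for all $u\in W^{1,2}$, $x\in X^\circ$ and $t>0$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are the main results. They improve on \eqref{old} and on the diameter bounds quoted above already for smooth metrics in a fixed class. The exponent $1/n$ is optimal by Weyl's law, and Yuan \cite{Yu} has proved a uniform upper bound of the same order in each K\"ahler class of a projective manifold. The analogue of (1) in complex dimension one goes back to Solomyak \cite{So}. For smooth metrics with $\cN_p\le K$, part (3) is the theorem of \cite{ZZ1}. What we add there is the singular case and the weak-type hypothesis, so that Theorem \ref{mainthm} contains all four statements of \cite[Theorem 1.1]{GPSS3} for $n\geq2$. No lower bound for $V_\omega$ is assumed anywhere.

The hypotheses of (1) and (2) are sharp in the following sense.

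\begin{proposition}\label{sharp}
Let $\theta$ be the Fubini-Study metric of volume one on $\mathbb P^n$.
\begin{enumerate}
\item For each $1\le p<n$ there is a sequence of K\"ahler metrics in $[\theta]$ with $\cN_p$ bounded and $\lambda_1\to0$.
\item Let $T>0$ be a non-increasing function with $\int_1^\infty T(a)^{1/2n}a^{-1/2}da=\infty$. There is a sequence of K\"ahler metrics in $[\theta]$ with diameters tending to infinity and $\mu\{F>a\}\le T(a)+2^ne^{-a/4}$ for all $a\ge a_0(n)$.
\end{enumerate}
In particular, a bound for \eqref{orlicz} implies a diameter bound in $[\theta]$ if and only if $s>2n-1$.
\end{proposition}

We briefly describe the proof of Proposition \ref{mainprop}. As in \cite{GPS,GPSS1}, we use a Monge-Amp\`ere solution as a subsolution for $\Delta$. The idea of testing such a solution against a diffusion is older, and is due to Krylov \cite{Kr}. The difference here is that no $L^\infty$ estimate is used, and indeed none is available when $p=n$. We only need the mean oscillation of the auxiliary potential at the scale reached by the diffusion in time $t$. This is bounded independently of the scale, because plurisubharmonic functions have bounded mean oscillation (cf.\ Brudnyi \cite{Br}). Collapsing is handled by solving the auxiliary equation in a class $[\omega]+\varepsilon[\theta]$, with $\varepsilon$ adapted to the point and the time.

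\section{Proof of Proposition \ref{mainprop}}

In this section $C$ denotes constants depending only on $X,\theta,A$. We begin with some standard facts.

Since $\omega$ has bounded potentials, the Bedford-Taylor measures $\omega^j\wedge\theta^{n-j}$ do not charge analytic sets, and their masses are the intersection numbers. The class $[\omega]$ is nef by Demailly's regularization theorem \cite{De}. Put
$$\sigma=\tr_\omega\theta,\qquad J=\int\sigma\,d\mu=\frac{n[\theta]\cdot[\omega]^{n-1}}{V_\omega}.$$
There is no uniform bound for $J$. For $\varepsilon>0$ the class $[\omega]+\varepsilon[\theta]$ is K\"ahler, and its volume satisfies
\begin{equation}\label{vol}
V_\varepsilon:=([\omega]+\varepsilon[\theta])^n\ge(1+\varepsilon J)V_\omega .
\end{equation}
The bound $I_\omega\le A$ confines $[\omega]$ to a bounded subset of $H^{1,1}(X,\mathbb R)$. So we can write $\omega=\omega_0+\ddbar\varphi$ with $\omega_0$ smooth, $\omega_0\le C\theta$ and $\sup\varphi=0$. We recall Tian's estimate \cite{T}: for every $B>0$ there are $\alpha_0,C_0>0$, depending on $X,\theta,B$, such that
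\begin{equation}\label{tian}
\int_Xe^{\alpha_0(\sup\Phi-\Phi)}\theta^n\le C_0\qquad\text{for all }\Phi\in{\rm PSH}(X,B\theta).
\end{equation}

If $X^\circ\ne X$, take a $\theta$-psh function $\zeta\le0$ which is smooth on $X^\circ$ and equal to $-\infty$ on its complement. Let $\zeta_j=\max(\zeta,-2j)$. Integration by parts gives
$$\int\sqrt{-1}\partial\zeta_j\wedge\overline\partial\zeta_j\wedge\omega^{n-1}\le\int(-\zeta_j)(\theta+\ddbar\zeta_j)\wedge\omega^{n-1}\le2j\,[\theta]\cdot[\omega]^{n-1}.$$
Thus the functions $\eta_j=\min(1,2+\zeta_j/j)$ have compact support in $X^\circ$, increase to $1$, and satisfy $\cE(\eta_j)\to0$. By truncation it follows that $C_c^\infty(X^\circ)$ is dense in $W^{1,2}$. Hence $P_t=e^{t\Delta}$ is the minimal heat semigroup of $X^\circ$, and $P_t1=1$.

Let $R_t=(1-t\Delta)^{-1}$. It is the increasing limit of the Dirichlet resolvents of an exhaustion of $X^\circ$ by smooth relatively compact domains (see \cite{Gr}). The formulas
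$$R_t=\frac1t\int_0^\infty e^{-\tau/t}P_\tau\,d\tau,\qquad R_t^2=\frac1{t^2}\int_0^\infty\tau e^{-\tau/t}P_\tau\,d\tau$$
define $R_t\phi$ and $R_t^2\phi$ at every point of $X^\circ$ for $\phi\ge0$. They show that $\Gamma_t$ is positive and symmetric, that $\Gamma_t(x,\cdot)$ is a probability density, and that on non-negative functions
\begin{equation}\label{res}
R_t^2\le2R_{2t},\qquad R_t=\frac1t\int_0^tR_r^2\,dr .
\end{equation}
For $\phi\ge0$ put $M\phi=\sup_{t>0}R_t\phi$, so that $R_t^2\phi\le2M\phi$. The function $M\phi$ is dominated by $\sup_{t>0}\frac1t\int_0^tP_\tau\phi\,d\tau$. The Hopf-Dunford-Schwartz maximal theorem \cite[VIII.7]{DS} therefore gives
\begin{equation}\label{max}
\mu\{M\phi>2a\}\le\frac Ca\int_{\{\phi>a\}}\phi\,d\mu\qquad(\phi\in L^1(\mu),\ a>0).
\end{equation}

\begin{lemma}\label{compare}
Let $\psi,G_1,G_2$ be smooth functions on $X^\circ$, with $\psi$ bounded, $G_1,G_2\ge0$ and $\Delta\psi\ge G_1-G_2$. Then
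$$\psi+tR_tG_1\le R_t\psi+tR_tG_2 .$$
\end{lemma}

\begin{proof}
Let $R^D$ be the Dirichlet resolvent of a domain $D$ of the exhaustion, with $D=X$ if $X^\circ=X$. The function $w=\psi-R^D\psi+tR^D(G_1-G_2)$ satisfies $(1-t\Delta)w\le0$ in $D$ and equals $\psi$ on $\partial D$. By the maximum principle, $w\le(1-R^D1)\sup|\psi|$. Let $D$ increase to $X^\circ$, and use $R_t1=1$.
\end{proof}

The next lemma is purely qualitative. It allows us to absorb a term at the end of the proof.

\begin{lemma}\label{finite}
For each $x\in X^\circ$ and $T>0$ we have $\sup_{0<t\le T}t\|\Gamma_t(x,\cdot)\|_{n/(n-1)}<\infty$.
\end{lemma}

\begin{proof}
Let $g\in C_c^\infty(X^\circ)$ with $\|g\|_n\le1$, and put $v=R_tg$ and $u=R_tv$. Then $\|u\|_n,\|v\|_n\le1$, and
$$v-t\Delta v=g,\qquad u-t\Delta u=v.$$
Dilate a coordinate ball of radius $\kappa\sqrt t$ about $x$ to unit size, where $\kappa=\kappa(x,T)$ is small. The operator $t\Delta$ becomes elliptic with smooth coefficients, uniformly in $t\le T$. The $L^n$ norms of $g,v,u$ on the unit ball are $O(1/t)$. In real dimension $2n$ we have $W^{2,n}\subset L^{2n}$ and $W^{2,2n}\subset L^\infty$. Interior estimates thus bound $u$ and $v$ in $L^{2n}$ on a smaller ball, and then give $|u(x)|=O(1/t)$, uniformly in $g$. The lemma follows by duality.
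\end{proof}

Fix a smooth embedding $\iota$ of $X$ into a Euclidean ball of diameter one, and put $h_x(y)=|\iota(y)-\iota(x)|^2$. Then $h_x\le1$, the function $h_x$ is comparable to $d_\theta(x,\cdot)^2$, and $\ddbar h_x\le C\theta$. We need a form of \eqref{tian} that holds at all scales.

\begin{lemma}\label{bmo}
For each $B>0$ there are $\alpha,C>0$, depending only on $X,\theta,B$, with the following property. For every $\Phi\in{\rm PSH}(X,B\theta)$, $x\in X$ and $0<\rho\le1$ there is $b\in\mathbb R$ such that
$$\int_Xe^{\alpha|\Phi-b|}\Big(1+\frac{h_x}{\rho^2}\Big)^{-n-1}\theta^n\le C\rho^{2n}.$$
\end{lemma}

\begin{proof}
Assume that $\sup\Phi=0$. Choose coordinates $\{|z|<7\}$ centered at $x$ in which $\theta$ is comparable to the Euclidean metric, uniformly in $x$. For a uniform $C_1$, the function $v=\Phi+C_1(|z|^2-49)$ is negative and plurisubharmonic. The function $S(r)=\max_{|z|\le r}v$ is non-decreasing and convex in $\log r$. Moreover $S(1)\ge-C$ by \eqref{tian}, and $S(6)\le0$. Hence
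\begin{equation}\label{slope}
0\le S(r')-S(r)\le C_2\log(r'/r)\qquad(0<r\le r'\le5).
\end{equation}
Let $\alpha=\min(\alpha_0,1/(2C_2))$. For $r\le1$ choose $z_r$ with $|z_r|\le r$ and $v(z_r)=S(r)$. The plurisubharmonic function $\xi(w)=\alpha(v(z_r+4rw)-S(r))$ vanishes at $w=0$. By \eqref{slope} it is less than $1$ on the unit ball. For such functions $\int_{|w|<1/2}e^{-\xi}\le C(n)$, by H\"ormander's lemma \cite[Section 4.4]{Ho}. Therefore
$$\int_{|z|<r}e^{\alpha|\Phi-S(r)|}\theta^n\le Cr^{2n}.$$
Take $b=S(\rho)$. If $j\ge0$ and $2^j\rho\le1$, the last bound and \eqref{slope} give
$$\int_{|z|<2^j\rho}e^{\alpha|\Phi-b|}\theta^n\le C\,2^j(2^j\rho)^{2n}.$$
The weight $(1+h_x/\rho^2)^{-n-1}$ is at most $C2^{-(2n+2)j}$ where $|z|\ge2^{j-1}\rho$. Summing over $j$, we see that $\{|z|<1/2\}$ contributes at most $C\rho^{2n}$. On the rest of $X$ the weight is at most $C\rho^{2n+2}$. Since $e^{\alpha|b|}\le C/\rho$ by \eqref{slope}, the contribution of this part is at most $C\rho^{2n+1}$ by \eqref{tian}.
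\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
Write $n'=n/(n-1)$. Fix $T>0$ and a point $x\in X^\circ$ at which $MF$ and $M\sigma$ are finite. Abbreviate $\Gamma_r=\Gamma_r(x,\cdot)$, and put
$$Q=1+\frac{M\sigma(x)}J,\qquad E=\sup_{0<r\le T}r\big(\|\Gamma_r\|_{n'}-1\big).$$
Then $0\le E<\infty$ by Lemma \ref{finite}. Given $0<t\le T$, we choose
\begin{equation}\label{choice}
\varepsilon=\min\Big(1,\frac1{tJQ}\Big),\qquad \rho^2=\min(1,tJQ)=\varepsilon tJQ .
\end{equation}

\smallskip
\noindent{\it Step 1. The diffusion stays at scale $\rho$.}
Since $\Delta h_x\le C\sigma$, Lemma \ref{compare} applied to $-h_x$ gives $R_rh_x\le h_x+CrR_r\sigma$. Apply $R_r$ once more and evaluate at $x$, where $h_x$ vanishes. This gives $R_r^2h_x(x)\le CrJQ$. As $h_x\le1$, we conclude that
\begin{equation}\label{disp}
\int h_x\Gamma_r\,d\mu\le C\rho^2\qquad(0<r\le t).
\end{equation}

\smallskip
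\noindent{\it Step 2. The auxiliary equation.}
Let $g\in C_c^\infty(X^\circ)$ with $g\ge0$ and $\|g\|_n<1$. By Yau's theorem there is a K\"ahler metric $\Theta=\omega_0+\varepsilon\theta+\ddbar\Phi$ on $X$ with
$$\Theta^n=V_\varepsilon\big(g^n\mu+(1-\|g\|_n^n)\theta^n\big).$$
The function $\psi=\Phi-\varphi$ is bounded and smooth on $X^\circ$, and $\Theta=\omega+\varepsilon\theta+\ddbar\psi$. The arithmetic-geometric mean inequality and \eqref{vol} give
$$\Delta\psi\ge n(1+\varepsilon J)^{1/n}g-n-\varepsilon\sigma .$$
We use Lemma \ref{compare}, apply $R_t$ to the result and evaluate at $x$. Since $\varphi\le0$ and $\varepsilon tR_t^2\sigma(x)\le2\varepsilon tJQ\le2$, we obtain
\begin{equation}\label{sub}
n(1+\varepsilon J)^{1/n}\,t\int g\Gamma_t\,d\mu\le nt+2+2M|\varphi|(x)+R_t^2\Phi(x)-R_t\Phi(x).
\end{equation}

\smallskip
\noindent{\it Step 3. The oscillation of $\Phi$.}
We have $\Phi\in{\rm PSH}(X,B\theta)$ with $B=B(X,\theta,A)$. Let $b$ be given by Lemma \ref{bmo} for $\Phi$, $x$ and $\rho$. For $0<r\le t$ put
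$$\xi=\alpha|\Phi-b|-F-\log(\rho^{2n}\Gamma_r)-(n+1)\log(1+h_x/\rho^2).$$
Since $e^{-F}\mu\le\theta^n$, Lemma \ref{bmo} shows that $\int e^\xi\Gamma_r\,d\mu\le C$. By Jensen's inequality, $\int\xi\Gamma_r\,d\mu\le C$. Two more applications of Jensen's inequality, the second together with \eqref{disp}, give
$$\int\Gamma_r\log\Gamma_r\,d\mu\le n\log\|\Gamma_r\|_{n'},\qquad \int\log(1+h_x/\rho^2)\,\Gamma_r\,d\mu\le C.$$
It follows that
$$\alpha\int|\Phi-b|\,\Gamma_r\,d\mu\le C+2MF(x)+n\log\big(\rho^2\|\Gamma_r\|_{n'}\big).$$
By \eqref{choice} and the definition of $E$,
$$\rho^2\|\Gamma_r\|_{n'}\le1+\varepsilon JQE\,\frac tr\le(1+\varepsilon J)\,Q\,(1+E)\,\frac tr .$$
The second formula in \eqref{res} expresses $R_t\Phi(x)-b$ as the average of $\int(\Phi-b)\Gamma_r\,d\mu$ over $r\in(0,t)$. The average of $\log(t/r)$ over this interval is $1$. Hence
\begin{equation}\label{osc}
R_t^2\Phi(x)-R_t\Phi(x)\le C\big(1+MF(x)+\log Q+\log(1+\varepsilon J)+\log(1+E)\big).
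\end{equation}

\smallskip
\noindent{\it Step 4. Conclusion.}
Insert \eqref{osc} in \eqref{sub} and divide by $n(1+\varepsilon J)^{1/n}$. This factor is at least $n$ and at least $\log(1+\varepsilon J)$, so $\varepsilon J$ drops out of the estimate. Taking the supremum over $g$, and then over $t\le T$, we find
$$E\le C\big(1+MF(x)+M|\varphi|(x)+\log Q\big)+C\log(1+E).$$
As $E$ is finite, the last term can be absorbed. The resulting bound does not depend on $T$. This proves \eqref{key} with
$$W=C\big(1+MF+M|\varphi|+\log(1+M\sigma/J)\big),$$
the estimate being trivial where $W=\infty$.

It remains to check \eqref{tail}. Let $\Xi=(\alpha_0|\varphi|-F)_+$. By \eqref{tian},
$$\int e^\Xi d\mu\le1+\int_Xe^{\alpha_0|\varphi|}\theta^n\le C,$$
and clearly $\alpha_0M|\varphi|\le MF+M\Xi$. For $a\ge1$ we have $\Xi/a\le e^{\Xi-a}$ on $\{\Xi>a\}$, so \eqref{max} gives $\mu\{M\Xi>2a\}\le Ce^{-a}$. Since $\|\sigma/J\|_1=1$, it also gives $\mu\{\log(1+M\sigma/J)>a\}\le Ce^{-a}$. Applying \eqref{max} to $F$ completes the proof.
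\end{proof}

\section{Proof of Theorem \ref{mainthm}}

Each of the three hypotheses implies $F\in L^1(\mu)$, so Proposition \ref{mainprop} applies. Constants are now allowed the dependence stated in the theorem.

\begin{proof}[Proof of (1)]
Multiplying $\omega$ by a constant does not change $\mu$, so we may assume that $I_\omega=1$. We multiply \eqref{tail} by $a^{n-1}$ and integrate. Since $n\ge2$, this gives
$$\|W\|_n\le C(1+\|F\|_n)\le C\Lambda .$$

We pass from \eqref{key} to a trace bound by a case of Russo's Hausdorff-Young inequality for integral operators \cite{Ru}. We include the proof, since we need a localized form. Fix $t$, and put
$$\gamma(x)=\|\Gamma_t(x,\cdot)\|_{n'},\qquad \Pi(x,y)=\big(\Gamma_t(x,y)/\gamma(x)\big)^{n'},$$
so that $\int\Pi(x,y)\,d\mu(y)=1$. With indices taken modulo $n$,
$$\prod_{i=1}^n\Gamma_t(x_i,x_{i+1})=\prod_{j=1}^n\Big(\gamma(x_j)^n\prod_{i\ne j-1}\Pi(x_i,x_{i+1})\Big)^{1/n}.$$
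The $j$-th bracket integrates to $\int\gamma^nd\mu$, as one sees by integrating successively in $x_{j-1},x_{j-2},\dots,x_j$. Let $U\subset X^\circ$ be measurable. We insert $1_U(x_1)$ in the first bracket and use H\"older's inequality to get
\begin{equation}\label{cyc}
\int1_U(x_1)\prod_{i=1}^n\Gamma_t(x_i,x_{i+1})\,d\mu^{\otimes n}\le\|1_U\gamma\|_n\|\gamma\|_n^{n-1}.
\end{equation}
By Tonelli's theorem and the semigroup property, the left side is the square of the Hilbert-Schmidt norm of $1_UR_t^n$. Taking $U=X^\circ$, we see that the spectrum is discrete and that
\begin{equation}\label{trace}
\sum_{k\ge0}(1+t\lambda_k)^{-2n}\le\Big(1+\frac{C\Lambda}t\Big)^n\qquad(t>0).
\end{equation}
Letting $t\to\infty$ shows that $0$ is a simple eigenvalue. For $k\ge1$, the choice $t=1/\lambda_k$ gives $1+4^{-n}k\le(1+C\Lambda\lambda_k)^n$. Hence $\lambda_k\ge k^{1/n}/(C\Lambda)$. The bound for the heat trace follows from
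$$\sum_{k\ge1}e^{-\beta k^{1/n}}\le\int_0^\infty e^{-\beta y^{1/n}}dy=n!\,\beta^{-n}.$$

For Weyl's law, expand in eigenfunctions and use $e^{-y}\le C(1+y)^{-2n}$ for $y\ge0$. Then \eqref{cyc} and \eqref{key} give, for $t\le1$,
$$t^n\int_UH(x,x,t)\,d\mu\le C\|1_UW\|_n\|W\|_n^{n-1}.$$
The right side is as small as we like if $U$ is the complement of a large compact subset of $X^\circ$. On compact subsets, the local short-time asymptotics of the heat kernel say that $t^nH(x,x,t)\to V_\omega/((2\pi)^nn!)$ uniformly. Thus $t^n\sum_ke^{-t\lambda_k}$ has the same limit, and Karamata's Tauberian theorem finishes the proof.
\end{proof}

The other two parts use a weighted Nash inequality. Since $1-(1+y)^{-2}\le2y$ for $y\ge0$, the spectral theorem gives $\|u\|_2^2\le2t\cE(u)+\int uR_t^2u\,d\mu$. Combining this with \eqref{key}, we obtain for bounded $u\in W^{1,2}$
\begin{equation}\label{nash}
\|u\|_2^2\le2t\,\cE(u)+\frac2t\|u\|_n\|Wu\|_1\qquad(0<t\le1).
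\end{equation}

\begin{proof}[Proof of (2)]
For a measurable set $U\subset X^\circ$ put
$$T_i(U)=\mu\big(U\cap\{W\ge2^i\}\big),\qquad S(U)=\sum_{i\ge0}2^{i/2}T_i(U)^{1/2n}.$$
We first show that $S(X^\circ)\le C$. By \eqref{tail},
$$\mu\{W>C2^i\}^{1/2n}\le C\sum_{l\ge i}2^{(l-i)/2n}\mu\{F>2^l\}^{1/2n}+Ce^{-2^i/2n}.$$
Multiply by $2^{i/2}$ and sum over $i$. Since $1/2>1/2n$, we get
\begin{equation}\label{Stot}
S(X^\circ)\le C+C\sum_{l\ge0}2^{l/2}\mu\{F>2^l\}^{1/2n}\le C(1+\cD(\omega))\le C.
\end{equation}

Next we claim that each ball $B=B(x,r)$ with $x\in X^\circ$ and $r\le1$ satisfies
\begin{equation}\label{ball}
r\le CS(B).
\end{equation}
Distance spheres have measure zero, so the volume of $B(x,r)$ is continuous in $r$. Hence there are radii $r=r_0>r_1>\cdots\to0$ with $m_j:=\mu(B(x,r_j))=2^{-j}m_0$. Let $\delta_j=r_j-r_{j+1}$ and
$$u=\min\big(1,\delta_j^{-1}(r_j-d(x,\cdot))_+\big).$$
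Then $\|u\|_2^2\ge m_j/2$, $\cE(u)\le m_j\delta_j^{-2}$ and $\|u\|_n\le m_j^{1/n}$. So \eqref{nash} with $t=\delta_j^2/8$ yields
$$\delta_j^2\le64\,m_j^{\frac1n-1}\int_{B(x,r_j)}W\,d\mu\le128\,m_j^{\frac1n-1}\sum_{i\ge0}2^i\min\big(m_j,T_i(B)\big).$$
For any $T\ge0$ we have
$$\sum_jm_j^{\frac1{2n}-\frac12}\min(m_j,T)^{\frac12}\le CT^{\frac1{2n}},$$
because the terms with $m_j\le T$ and those with $m_j>T$ form two geometric series. Taking square roots in the bound for $\delta_j^2$ and summing over $j$ gives \eqref{ball}.

Now let $B_1,\dots,B_N$ be disjoint balls of radius $r\le1$ centered in $X^\circ$. By \eqref{ball} and Minkowski's inequality in $\ell^{2n}$,
$$N^{\frac1{2n}}r\le C\Big(\sum_{\nu=1}^NS(B_\nu)^{2n}\Big)^{\frac1{2n}}\le C\sum_{i\ge0}2^{i/2}\Big(\sum_{\nu=1}^NT_i(B_\nu)\Big)^{\frac1{2n}}\le CS(X^\circ).$$
Thus $N\le Cr^{-2n}$ by \eqref{Stot}. If the family is maximal, the concentric balls of radius $3r$ cover $\overline X$. This proves the covering bound, and with it the compactness of $\overline X$. Since $\overline X$ is connected and is covered by at most $C$ unit balls, its diameter is at most $2C$. Precompactness follows from Gromov's criterion. The covering bound passes to limits, and it implies the bounds for the Minkowski dimension and the Hausdorff measure.
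\end{proof}

\begin{proof}[Proof of (3)]
Here \eqref{tail} gives $\mu\{W>a\}\le Ca^{-p}$, and so $\int_UW\,d\mu\le C\mu(U)^{1-1/p}$ for every measurable $U$. Write $\cE_1(u)=\cE(u)+\|u\|_2^2$. Taking $t=\|u\|_2^2/(4\cE_1(u))$ in \eqref{nash}, we get
\begin{equation}\label{nash2}
\|u\|_2^4\le16\,\cE_1(u)\|u\|_n\|Wu\|_1 .
\end{equation}
We now use the truncation method of \cite{BCLS}. Let $u\ge0$ be a bounded function in $W^{1,2}$. For $k\in\mathbb Z$ put
$$u_k=\min\big(1,(2^{-k}u-1)_+\big),\quad m_k=\mu\{u>2^k\},\quad a_k=4^km_k^{1/q},\quad b_k=4^k\cE_1(u_k).$$
Then $\sum a_k<\infty$ and $\sum b_k\le C\cE_1(u)$. By \eqref{nash2} and \eqref{q},
$$m_{k+1}^2\le C\cE_1(u_k)\,m_k^{2-1/q},\qquad\text{that is,}\qquad a_{k+1}^{2q}\le Cb_ka_k^{2q-1}.$$
Young's inequality gives $a_{k+1}\le\frac12a_k+Cb_k$. Therefore
$$\|u\|_{2q}^2\le C\Big(\sum a_k^q\Big)^{1/q}\le C\sum a_k\le C\cE_1(u).$$
This extends to all $u\in W^{1,2}$ by applying it to $\min(|u|,j)$. The hypothesis bounds $\cN_n(\omega)$, so $\lambda_1\ge1/C$ by (1). The stated Sobolev inequality follows.

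For a symmetric Markov semigroup, the inequality $\|u\|_{2q}^2\le C\cE_1(u)$ implies $H(x,x,t)\le Ct^{-q/(q-1)}$ for $t\le1$ \cite[Section 2.4]{Da}. Here $q/(q-1)=np/(p-n)$. For $t\ge1$, the eigenfunction expansion gives
$$H(x,x,t)-1\le e^{-\lambda_1(t-1)}H(x,x,1)\le Ct^{-\frac{np}{p-n}}.\qedhere$$
\end{proof}

\section{Proof of Proposition \ref{sharp}}

The examples are radial, like those in \cite{GS,GGZ}. On $\mathbb C^n\subset\mathbb P^n$ let $\tau=\log|z|^2$. Consider metrics $\omega=\frac1{2\pi}\ddbar\chi(\tau)$, and write $y=\chi'$. The metric $\theta$ corresponds to $y_0=e^\tau/(1+e^\tau)$. For $\omega\in[\theta]$ we have
$$\mu\{\tau<\tau_0\}=y(\tau_0)^n,\qquad f=\frac{y^{n-1}y'}{y_0^{n-1}y_0'},\qquad|\nabla\tau|^2=\frac{2\pi}{y'}.$$
Fix a smooth non-decreasing function $\beta$ which vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. Let $\delta_1,\delta_2,\ldots\ge0$, with only finitely many nonzero and $\delta:=\sum\delta_j\le1/2$. Put
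$$y=(1-\delta)y_0+\sum_j\delta_j\,\beta(2^{-j}\tau).$$
This defines a smooth K\"ahler metric in $[\theta]$. Indeed, each $\beta(2^{-j}\tau)$ corresponds to a smooth semipositive form in $[\theta]$, which vanishes near the origin and equals $\frac1{2\pi}\ddbar\log|z|^2$ for $|z|\ge1$. The functions $y$ and $y'$ are uniformly bounded, and $y'\le y_0'$ for $\tau\ge-2$. Hence
\begin{equation}\label{Fbound}
F\le C+n\max(-\tau,0),
\end{equation}
where constants in this section do not depend on the $\delta_j$.

\begin{proof}[Proof of (1)]
Let $L=2^j$ be large. Take $\delta=\delta_j=L^{-p/n}$, and all other $\delta_i$ equal to zero. For $a>0$ we have $y(-a)\le e^{-a}+\delta1_{\{a\le2L\}}$. So \eqref{Fbound} gives $\cN_p\le C(1+L^p\delta^n)\le C$.

Let $u(\tau)$ equal $1$ for $\tau\le-L$, vanish for $\tau\ge-L/2$, and be linear in between. On its support $y\le2\delta$, so the support has measure at most $1/2$. Moreover
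$$\|u\|_2^2\ge\delta^n,\qquad\cE(u)=2\pi n\int(u')^2y^{n-1}d\tau\le C\delta^{n-1}/L .$$
Therefore $\lambda_1\le C/(L\delta)=CL^{p/n-1}$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of (2)]
For $j\ge1$ put $t_j=\min\big(2^{-j},\frac12T(n2^{j+2})^{1/n}\big)$. This sequence decreases to $0$, and the hypothesis on $T$ gives $\sum2^{j/2}t_j^{1/2}=\infty$. Define $\omega_N$ by taking $\delta_j=t_j-t_{j+1}$ for $j\le N$ and $\delta_j=0$ for $j>N$. Then $y(-2^j)\le e^{-2^j}+t_j$. If $j$ is large and $n2^{j+1}\le a<n2^{j+2}$, then \eqref{Fbound} shows that $\{F>a\}\subset\{\tau<-2^j\}$. Thus
$$\mu\{F>a\}\le\big(e^{-2^j}+t_j\big)^n\le2^ne^{-a/4}+T(a).$$
On the other hand, the distance from the origin to $\{\tau=0\}$ is a fixed multiple of $\int_{-\infty}^0\sqrt{y'}\,d\tau$. The functions $\beta'(2^{-j}\tau)$ are nonzero on disjoint sets, so
$$\diam(\mathbb P^n,\omega_N)\ge c\sum_i2^{i/2}\delta_i^{1/2}\ge c'\sum_j2^{j/2}\Big(\sum_{i\ge j}\delta_i\Big)^{1/2}=c'\sum_{j\le N}2^{j/2}(t_j-t_{N+1})^{1/2}.$$
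The right side tends to infinity by monotone convergence.

Finally, take $T(a)=a^{-n}(\log a\,\log\log a)^{-2n}$ for large $a$. It satisfies the hypothesis of (2), and $\int^\infty a^{n-1}(\log a)^{2n-1}T(a)\,da<\infty$. So \eqref{orlicz} with $s=2n-1$ stays bounded along $\omega_N$. Together with Theorem \ref{mainthm}(2), this proves the last assertion of the proposition.
\end{proof}

\end{document}
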